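\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,geometry,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbf W}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Rough Zakai equations under optimal regularity]{Rough Fokker--Planck and Zakai equations: well-posedness under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear rough partial differential equations driven by a weakly geometric $\alpha$-H\"older rough path, for any $\alpha\in(0,1/2]$. The measure-valued forward (Zakai) equation is shown to be well-posed when the It\^o coefficients are Lipschitz, possibly degenerate, and the rough vector fields are of class $C^{1/\alpha}$. This exponent is optimal. For measurable It\^o coefficients, and almost one derivative less on the vector fields, we prove a superposition principle. Weak and regular backward solutions are also treated. The main tool is a change of variables which turns the rough equation into a classical one and which, unlike the rough flow, is smoother than the vector fields.
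\end{abstract}

\keywords{rough partial differential equations, Zakai equation, superposition principle, Feynman--Kac formula}
\subjclass{60L50, 60H15}
\maketitle

\section{Introduction}

The marginal laws of a diffusion with generator $L$ solve $\partial_t\rho=L^*\rho$. There are two standard ways to show that this equation has no other measure-valued solution. One can pair $\rho$ with a classical solution of the backward equation, which costs two derivatives of the coefficients. Or one can use the superposition principle \cite{Fig,Tre}, by which every non-negative solution comes from a solution of the martingale problem. Then It\^o's Lipschitz condition is enough.

Filtering theory leads to the rough counterparts
\begin{align}
d\rho_t&=L^*\rho_t\,dt+\Gamma_i^*\rho_t\,d\W^i_t, & \rho_0&=\nu,\label{fwd}\\
-du_t&=Lu_t\,dt+\Gamma_iu_t\,d\W^i_t, & u_T&=g,\label{bwd}
\end{align}
where $\W$ is a deterministic $\alpha$-H\"older rough path and
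\[
L=\tfrac12a:D^2+b\cdot D+c,\qquad a=\sigma\sigma^T,\qquad \Gamma_i=\beta_i\cdot D+\gamma_i .
\]
Diehl, Friz and Stannat \cite{DFS} gave these equations an intrinsic meaning for $\alpha>1/3$. They proved uniqueness for \eqref{fwd} by duality, assuming $\sigma,\beta,\gamma\in C^6_b$ and $b,c\in C^4_b$. Bugini, Friz and Stannat \cite{BFS1} constructed regular backward solutions for $\beta,\gamma\in C^5_b$ and $\sigma,b,c\in C^3_b$. Duality with such solutions underlies the uniqueness theorems of \cite{BFLZ,BFS2}. To our knowledge these are the best results available for degenerate diffusions. The characteristics
\begin{equation}\label{rsde}
dX=b\,dt+\sigma\,dB+\beta(X)\,d\W,\qquad dI=c\,dt+\gamma(X)\,d\W,\qquad I_0=0,
\end{equation}
need much less. For $\alpha>1/3$, Friz, Hocquet and L\^e \cite{FHL} showed that the equation for $X$ is well-posed when $\sigma,b$ are Lipschitz and $\beta\in C_b^{1/\alpha}$. These are the conditions of It\^o and of Davie \cite{Dav}.

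We close this gap, and do so for rough paths of every order.

\begin{theorem}\label{main}
Let $\W$ be a weakly geometric $\alpha$-H\"older rough path, $\alpha\in(0,1/2]$. Let $\sigma,b,c$ be bounded and measurable, and let $\beta,\gamma\in C_b^\kappa$ for some $\kappa>1/\alpha-1$. Then the non-negative solutions of \eqref{fwd} are exactly the flows $\rho_t(f)=\E[f(X_t)e^{I_t}]$, where $(X,I)$ is a weak solution of \eqref{rsde} with $X_0\sim\nu$. There is exactly one such flow if either
\begin{enumerate}
\item[\rm(H1)] $\sigma,b$ are Lipschitz in $x$, uniformly in $t$, and $\beta\in C_b^{1/\alpha}$; or
\item[\rm(H2)] $a$ is uniformly elliptic and uniformly continuous in $x$, uniformly in $t$.
\end{enumerate}
It depends continuously on $\W$ when $a,b,c$ are continuous. For no $\alpha$ can the exponent $1/\alpha$ in {\rm(H1)} be lowered.

For time-independent coefficients with $\sigma,b$ Lipschitz, $a\in C^2_b$, $c,g\in C_b$ and $\beta\in C_b^{\kappa+1}$, the backward equation \eqref{bwd} has a unique bounded weak solution. It has a unique regular solution if $\sigma,b,c,g\in C_b^r$ with $r>1/\alpha$, and $\kappa>2/\alpha-1$.
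\end{theorem}

Here is the idea of the proof. The usual way to remove a rough term is to compose with the rough flow \cite{Kun,CFO}. That flow has about $\kappa+1-1/\alpha$ derivatives, too few to transform a second order operator. We remove the rough term only up to a drift. Theorem \ref{straight} constructs diffeomorphisms $F_t$, with almost $\kappa+1$ derivatives, such that
\[
dx=\beta(x)\,d\W\qquad\text{becomes}\qquad \tfrac{d}{dt}F_t(x_t)=H_t(x_t).
\]
The loss of $1/\alpha$ derivatives falls on $H$ alone. It is H\"older continuous when $\kappa>1/\alpha-1$ and log-Lipschitz when $\kappa=1/\alpha$. Davie's thresholds for existence and uniqueness thus become those of Peano and Osgood. The map $F$, together with a multiplier, turns \eqref{rsde} into an It\^o equation and \eqref{fwd} into a classical Fokker--Planck equation. The backward results are deduced from the forward ones, so we treat the forward equation first.

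Several ingredients are borrowed. Trading an irregular term for a drift by a near-identity map is Zvonkin's idea \cite{Zvo}. Correcting a test function by averaging over the near future goes back to Kurtz \cite{Kur}. Euler estimates and approximate flows come from \cite{Dav,FV,Bai}, and smoothing at the scale $|t-s|^\alpha$ is used in \cite{BG}. Our counterexample is modelled on those of \cite{Dav}. Among related works, \cite{BG,BDFT,GLN,NV} treat the case $\sigma=0$, and \cite{HH} develops an energy method for parabolic equations. Martingale problems are studied in \cite{Hub} for rough SDEs with unbounded coefficients and in \cite{BCLL} for Young SDEs.

As in \cite{DFS}, all coefficients are bounded and $\beta,\gamma$ do not depend on time. We do not treat the controlled time dependence allowed in \cite{BFS1,BFLZ}. Our uniqueness result under (H1) or (H2) concerns non-negative measures. For signed measures we obtain uniqueness only under stronger assumptions (Corollary \ref{dual}).

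\subsection{Notation}
We write $\|\cdot\|$ for the supremum norm. For $r>0$ and $k=\lceil r\rceil-1$, the space $C_b^r$ has the norm $\|f\|_r=\sum_{i\le k}\|D^if\|+[D^kf]_{r-k}$, where $[\cdot]$ is the H\"older seminorm. In particular $C^1_b$ consists of the bounded Lipschitz functions. Log-Lipschitz means having modulus of continuity $Cr\log(e+1/r)$. Interpolation always refers to the Landau--Kolmogorov inequalities.

Let $N=\lfloor1/\alpha\rfloor$. The coordinates of $\W$ are $\W^w_{s,t}$, indexed by words $w=i_1\cdots i_k$, with $i_1$ belonging to the earliest time. We extend $\W$ as a constant path after time $T$ and use three facts from \cite[Ch.~7--9]{FV}.
\begin{enumerate}
\item[(R1)] $\W$ extends to all levels, with $|\W^w_{s,t}|\lesssim|t-s|^{\alpha|w|}$.
\item[(R2)] For each $n$ and $s<t$ there is a Lipschitz path of length $\lesssim|t-s|^\alpha$ whose iterated integrals up to level $n$ are the $\W^w_{s,t}$.
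\item[(R3)] $\W$ is a uniform limit of lifts of smooth paths with bounded $\alpha$-H\"older rough path norms.
\end{enumerate}
Put $L^0=L-c$, $\Gamma_w=\Gamma_{i_1}\cdots\Gamma_{i_k}$ and
\[
\T_{s,t}=\sum_{0\le|w|\le N}\W^w_{s,t}\Gamma_w .
\]
The following assumption is in force throughout.
\begin{enumerate}
\item[(A)] $\sigma,b,c$ are bounded Borel functions on $[0,T]\times\R^d$, and $\beta_i,\gamma_i\in C_b^\kappa(\R^d)$ with $\kappa>1/\alpha-1$.
\end{enumerate}
We fix $\lambda$ with $1/\alpha<\lambda<\min(\kappa+1,N+1)$; note that $\lambda>2$. Constants in $\lesssim$ depend only on $T$, the dimensions, the exponents, and the norms of $\W$ and of the coefficients. The numbers $\vartheta>1$ and $\eps>0$ depend only on the exponents and may change from line to line.

\section{The forward equation}

Let $(\rho_t)_{t\le T}$ be a measurable family of signed measures, bounded in total variation, and set
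\[
R_{s,t}(f)=\rho_t(f)-\rho_s(\T_{s,t}f)-\int_s^t\rho_r(L_rf)\,dr .
\]

\begin{definition}[\bf Measure-valued solution]\label{deffwd}
We say that $\rho$ solves \eqref{fwd} if $\rho_0=\nu$ and there is $\theta>1$ such that $R_{s,t}(f)=O(|t-s|^\theta)$ for each $f\in C_b^\lambda$.
\end{definition}

\begin{remark}\label{compare}
Non-negative solutions are weakly continuous. By Lemma \ref{conj} below, the choice of $\lambda$ is immaterial. For Lipschitz $W$, a solution in the usual weak sense is a solution in this sense, because $r\mapsto\rho_r(\Gamma_if)$ is then H\"older continuous.

A solution in the sense of \cite{DFS} satisfies $R_{s,t}(f)=O(|t-s|^{3\alpha})$ for each $f$ with three bounded continuous derivatives. By the Banach--Steinhaus theorem this holds uniformly on bounded sets. Mollifying $f\in C_b^\lambda$ at scale $|t-s|^\alpha$ then gives $R_{s,t}(f)=O(|t-s|^{\lambda\alpha})$. Our uniqueness results therefore cover these solutions.
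\end{remark}

Consider the vector fields $V_i(x,y)=(\beta_i(x),\gamma_i(x))$ on $\R^{d+1}$ and their Euler step
\[
E_{s,t}=\sum_{0\le|w|\le N}\W^w_{s,t}V_w\id .
\]
Call a family of random variables $J_{s,t}$ \emph{negligible} if, uniformly as $t-s\to0$,
\[
\|J_{s,t}\|_{L^2}=o(|t-s|^{1/2}),\qquad \|\E[J_{s,t}\mid\mathcal F_s]\|_{L^1}=o(|t-s|).
\]
We write $\simeq$ for equality up to a negligible family. The next definition is that of \cite{FHL}, with weaker integrability and for general $N$.

\begin{definition}[\bf Rough SDE]
A continuous adapted process $Z=(X,I)$ with $I_0=0$ solves \eqref{rsde} if
\[
Z_t-E_{s,t}(Z_s)\simeq\int_s^t(b,c)(r,X_r)\,dr+\int_s^t(\sigma,0)(r,X_r)\,dB_r .
\]
For a weak solution, the filtered space and the Brownian motion $B$ are part of the solution.
\end{definition}

\begin{theorem}\label{thmfwd}
Assume {\rm(A)} and let $\nu$ be a probability measure.
\begin{enumerate}[\rm(i)]
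\item {\bf Superposition.} A family $\rho$ of non-negative measures solves \eqref{fwd} if and only if there is a weak solution of \eqref{rsde} with $X_0\sim\nu$ such that
\begin{equation}\label{FK}
\rho_t(f)=\E[f(X_t)e^{I_t}],\qquad t\le T,\quad f\in C_b .
\end{equation}
\item {\bf Existence and uniqueness.} Under {\rm(H1)} or {\rm(H2)}, equation \eqref{fwd} has exactly one non-negative solution. Under {\rm(H1)}, equation \eqref{rsde} has a pathwise unique strong solution.
\item {\bf Stability.} Assume {\rm(H1)} or {\rm(H2)}, and let $a,b,c$ be continuous. Let $\rho^k$ be non-negative solutions for data which satisfy {\rm(A)}, with coefficient and rough path norms bounded in $k$. Suppose that $(\W^k,\beta^k,\gamma^k)\to(\W,\beta,\gamma)$ uniformly, $(a^k,b^k,c^k)\to(a,b,c)$ locally uniformly, and $\nu^k\to\nu$ weakly. Then $\rho^k_t\to\rho_t$ in the bounded Lipschitz metric, uniformly in $t$.
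\item {\bf Optimality.} Let $1/\alpha-1<\kappa<1/\alpha$. There are $\W$ and $\beta_1,\beta_2\in C_b^\kappa(\R^2;\R^2)$ such that \eqref{fwd}, with $\sigma=b=c=\gamma=0$ and $\nu=\delta_0$, has two distinct probability solutions.
\end{enumerate}
\end{theorem}

Other non-negative finite $\nu$ are covered by scaling. (If $\nu=0$, Lemma \ref{conj}(b) with $\phi=1$ and Gronwall's lemma give $\rho=0$.) For $\alpha>1/3$, strong well-posedness of the equation for $X$ under (H1) is due to \cite{FHL}.

We now set up the change of variables. Apply Theorem \ref{straight} to $\beta$ on $\R^d$, using the exponent $1/\alpha$ in place of $\kappa$ when we work under (H1), and call the result $(F,H)$. Apply it also to $V$ on $\R^{d+1}$, and write the last components of the two resulting maps as $y+\Lambda_t(x)$ and $\Theta_t(x)$. Set
\[
\bF_t(x,y)=(F_t(x),y+\Lambda_t(x)),\qquad \bH_t=(H_t,\Theta_t).
\]
The first $d$ components of $E_{s,t}$ form the Euler step of $\beta$. Hence, component by component,
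\begin{equation}\label{key}
\Big\|\bF_t\circ E_{s,t}-\bF_s-\int_s^t\bH_r\,dr\Big\|\lesssim|t-s|^\vartheta .
\end{equation}
The maps $\bF_t-\id$ and $\bF_t^{-1}-\id$ are bounded in $C_b^\lambda$, and $\bH_t$ is bounded in $C_b^\eps$. By \eqref{key}, $\|\bF_t-\bF_s\|\lesssim|t-s|^\alpha$. By interpolation, the first two derivatives of $\bF$ and $\bF^{-1}$ are uniformly continuous in time and space. Define
\[
U_t\phi=e^{\Lambda_t}\,\phi\circ F_t,\qquad
G_t\phi=e^{\Lambda_t}\big(H_t\cdot(D\phi)\circ F_t+\Theta_t\,\phi\circ F_t\big).
\]
The operators $U_t$ and $U_t^{-1}$ preserve positivity and are uniformly bounded on $C^\lambda_b$. Moreover
\begin{equation}\label{Ureg}
\|(U_t-U_s)\phi\|\lesssim\|\phi\|_\lambda|t-s|^\alpha,\qquad
\|(U_t-U_s)\phi\|_2\lesssim\|\phi\|_\lambda|t-s|^\eps,\qquad
\|G_t\phi\|_\eps\lesssim\|\phi\|_\lambda .
\end{equation}
Define $\tilde L_t$ by $U_t\tilde L_t=L_tU_t+G_t$. By the chain rule, $\tilde L=\frac12\tilde\sigma\tilde\sigma^T:D^2+\tilde b\cdot D+\tilde c$ has the bounded Borel coefficients given, with $q=\sigma^TD\Lambda$, by
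\begin{equation}\label{coef}
\tilde\sigma\circ F=DF\,\sigma,\qquad
\tilde b\circ F=H+L^0F+DF\,\sigma q,\qquad
\tilde c\circ F=\Theta+c+L^0\Lambda+\tfrac12|q|^2 .
\end{equation}

\begin{lemma}\label{conj}
For $\phi\in C_b^\lambda$ we have
\begin{equation}\label{op}
\Big\|\T_{s,t}U_t\phi-U_s\phi-\int_s^tG_r\phi\,dr\Big\|\lesssim\|\phi\|_\lambda|t-s|^\vartheta .
\end{equation}
Let $\rho$ be a measurable family of signed measures with total variation at most $K$, and put $\tilde\rho_t(\phi)=\rho_t(U_t\phi)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\rho$ solves \eqref{fwd} with $\nu=\rho_0$.
\item $\tilde\rho_t(\phi)=\tilde\rho_0(\phi)+\int_0^t\tilde\rho_r(\tilde L_r\phi)\,dr$ for all $t$ and all $\phi\in C^\lambda_b$.
\item $|R_{s,t}(f)|\lesssim K\|f\|_\lambda|t-s|^\vartheta$ for all $s\le t$ and all $f\in C_b^\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\hat f(x,y)=e^yf(x)$. Then $V_i\hat f=\widehat{\Gamma_if}$ and $\widehat{U_t\phi}=\hat\phi\circ\bF_t$. Lemma \ref{euler}, at the point $(x,0)$, gives
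\[
\T_{s,t}U_t\phi(x)=\hat\phi\big(\bF_t(E_{s,t}(x,0))\big)+O(\|\phi\|_\lambda|t-s|^{\lambda\alpha}).
\]
Insert \eqref{key} and expand $\hat\phi$ to first order at $\bF_s(x,0)$. The linear term is $\int_s^tD\hat\phi(\bF_s)\bH_r\,dr$. Replacing $\bF_s$ by $\bF_r$ in it costs $O(\|\phi\|_\lambda|t-s|^{1+\alpha})$ and yields \eqref{op}.

Put $\tilde R_{s,t}(\phi)=(\tilde\rho_t-\tilde\rho_s)(\phi)-\int_s^t\tilde\rho_r(\tilde L_r\phi)\,dr$. By \eqref{op},
\begin{equation}\label{RR}
\tilde R_{s,t}(\phi)-R_{s,t}(U_t\phi)
=\int_s^t\big[\rho_r(L_r(U_t-U_r)\phi)+(\rho_s-\rho_r)(G_r\phi)\big]dr+O(K\|\phi\|_\lambda|t-s|^\vartheta).
\end{equation}
Under (a), the Banach--Steinhaus theorem makes the bound of Definition \ref{deffwd} uniform on the unit ball of $C^\lambda_b$. In particular
\[
|(\rho_t-\rho_s)(f)|\le C\|f\|_\lambda|t-s|^\alpha .
\]
Under (b) the same holds with $C\lesssim K$. Indeed, for $\phi=U_t^{-1}f$ the left side equals $|(\tilde\rho_t-\tilde\rho_s)(\phi)+\rho_s((U_s-U_t)\phi)|$. In either case, mollifying at scale $|t-s|^{\alpha/\lambda}$ gives
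\begin{equation}\label{hold}
|(\rho_t-\rho_s)(f)|\lesssim(C+K)\|f\|_\eps|t-s|^{\alpha\eps/\lambda}.
\end{equation}
By \eqref{Ureg} and \eqref{hold}, the right side of \eqref{RR} is $O((C+K)\|\phi\|_\lambda|t-s|^\vartheta)$. Under (a), the additive quantity $\tilde R_{s,t}(\phi)$ is thus $o(|t-s|)$, so it vanishes, which is (b). Under (b) we obtain (c) by taking $\phi=U_t^{-1}f$. Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfwd}]
By Lemma \ref{ito}, $(X,I)$ solves \eqref{rsde} if and only if $I_0=0$ and the pair $(Y_t,S_t)=\bF_t(X_t,I_t)$ solves the It\^o system
\begin{equation}\label{sde}
\begin{aligned}
dY&=(H+L^0F)(t,X)\,dt+(DF\,\sigma)(t,X)\,dB,\\
dS&=(\Theta+c+L^0\Lambda)(t,X)\,dt+q(t,X)\cdot dB,
\end{aligned}
\qquad X_t=F_t^{-1}(Y_t).
\end{equation}
Its coefficients are bounded and $S_0$ is bounded, so $S_t$ and $I_t$ have all exponential moments.

(i) If $\rho$ is given by \eqref{FK}, then $\tilde\rho_t(\phi)=\E[\phi(Y_t)e^{S_t}]$. It\^o's formula and \eqref{coef} give Lemma \ref{conj}(b), so $\rho$ is a solution.

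Conversely, let $\rho$ be a non-negative solution. By Lemmas \ref{conj} and \ref{pot}, there is a weak solution of $dY=\tilde b\,dt+\tilde\sigma\,d\tilde B$, under a measure $\tilde\PP$ of total mass $\tilde\rho_0(1)$, such that
\begin{equation}\label{FKtilde}
\tilde\rho_t(\phi)=\tilde\E\Big[\phi(Y_t)\exp\int_0^t\tilde c(r,Y_r)\,dr\Big].
\end{equation}
Put $X_t=F_t^{-1}(Y_t)$, $q_t=q(t,X_t)$, $B=\tilde B+\int_0^\cdot q_r\,dr$ and
\[
d\PP=\exp\Big(-\Lambda_0(X_0)-\int_0^Tq_r\cdot d\tilde B_r-\tfrac12\int_0^T|q_r|^2dr\Big)d\tilde\PP .
\]
Then $\PP$ is a probability measure under which $X_0\sim\nu$ and, by Girsanov's theorem, $B$ is a Brownian motion. Define $S$ by \eqref{sde} with $S_0=\Lambda_0(X_0)$. Then $(Y,S)$ solves \eqref{sde}, and \eqref{coef} shows that $e^{S_t}d\PP=\exp(\int_0^t\tilde c\,dr)\,d\tilde\PP$ on $\mathcal F_t$. So \eqref{FKtilde} becomes \eqref{FK}, with $I_t=S_t-\Lambda_t(X_t)$.

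(ii) Consider the two It\^o equations with diffusion coefficient $\tilde\sigma$ and with drift $\tilde b$, respectively $(H+L^0F)\circ F^{-1}$.

Under (H1), $H$ and $D^2F$ are log-Lipschitz by Theorem \ref{straight}(iii), and $DF$, $D\Lambda$ are Lipschitz. So $\tilde\sigma$ is Lipschitz and both drifts are log-Lipschitz. For two solutions with the same noise and initial value, $m(t)=\E|Y_t-Y'_t|^2$ satisfies $m(t)\lesssim\int_0^t\omega(m(r))\,dr$, by Jensen's inequality for the concave function $\omega(m)=m\log(e+1/m)$. Osgood's lemma gives $m=0$. Weak solutions exist because the coefficients are bounded and continuous in space \cite[Ch.~6]{SV}. By the Yamada--Watanabe theorem, both equations have strong solutions, which are unique in law.

Under (H2), $\tilde\sigma\tilde\sigma^T$ is uniformly elliptic and uniformly continuous in space, uniformly in time, and the drifts are bounded. Both martingale problems are then well-posed \cite[Thm.~7.2.1]{SV}.

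In either case \eqref{sde} has a solution, which gives existence by (i). Uniqueness holds because \eqref{FKtilde} determines $\tilde\rho$, and hence $\rho$. The assertion on \eqref{rsde} follows from Lemma \ref{ito}.

(iii) The coefficients of the systems \eqref{sde} are bounded uniformly in $k$. By \eqref{FK} and the Cauchy--Schwarz inequality, the measures $\rho^k_t$ are bounded and tight, uniformly in $k$ and $t$. They satisfy Lemma \ref{conj}(c) with a common constant, so they are equicontinuous in $t$. Let $\rho'$ be a subsequential uniform limit. By interpolation, $\Gamma^k_wf\to\Gamma_wf$ uniformly for $f\in C^\lambda_b$ and $|w|\le N$. Also $L^kf\to Lf$ boundedly and locally uniformly, and $Lf$ is continuous. Hence (c) passes to the limit, and $\rho'=\rho$ by (ii).

(iv) Let $\omega_0$ be the upward unit segment in $\R^2$ and $\xi$ the rightward one. Define $\omega_{k+1}=\xi\,\omega_k\,\xi^{-1}\omega_k^{-1}$ by concatenation. The loop $\omega_N$ is a commutator of weight $N+1$, so its iterated integrals of levels $1,\dots,N$ vanish. By induction, its vertical segments have abscissae in $\{0,\dots,N\}$. Exactly one has abscissa $N$, and it points upward.

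Let $\ell_j=(2N)^{-j}$ for $j\ge1$. In phase $j$ the path $W$ runs $n_j=\lceil\ell_j^{-\kappa}\log(2N)\rceil$ times through $\ell_j\omega_N$ at constant speed, each loop taking time $\ell_j^{1/\alpha}$. Phase $j+1$ immediately precedes phase $j$. The total duration is finite because $\kappa<1/\alpha$. We call it $T$, so that the phases accumulate at time $0$. A piece of one loop with duration $h$ has length $\lesssim h^\alpha$, and complete loops have trivial signature up to level $N$. Hence $W$ lifts to a weakly geometric $\alpha$-H\"older rough path on $[0,T]$.

Take $\zeta\in C_c^\infty((N-\frac12,N+\frac12))$ with $\zeta(N)=1$, and $\psi\in C_c^\infty(\R)$ with $\psi(y)=y$ on $[-1,1]$. Set
\[
\beta_1=(1,0),\qquad \beta_2(x)=\Big(0,\ \sum_{j\ge1}\ell_j^\kappa\,\zeta(x^1/\ell_j)\,\psi(x^2/\ell_j)\Big).
\]
The summands have disjoint supports and are bounded in $C_b^\kappa$, so $\beta_2\in C^\kappa_b$. On $(0,T]$ consider the ordinary equation $dx=\beta_i(x)\,dW^i$ with $x^1=W^1$. One solution is $x^2=0$. During a loop of phase $j$, the coordinate $x^2$ moves only on the segment with abscissa $N\ell_j$. There it is multiplied by $\exp(\ell_j^\kappa)$, as long as $|x^2|\le\ell_j$. Solve backwards from $x^2_T=\ell_1$. By induction, $0<x^2\le\ell_j$ throughout phase $j$. This gives a second solution which tends to $0$ as $t\downarrow0$.

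For both solutions, $\delta_{x_t}$ solves \eqref{fwd} on every interval $[t_0,T]$ with $t_0>0$, by Remark \ref{compare}. The constant in Lemma \ref{conj}(c) does not depend on $t_0$. By continuity, both solve \eqref{fwd} on $[0,T]$ with $\nu=\delta_0$.
\end{proof}

\section{The backward equation}

In this section the coefficients do not depend on time, (A) and (H1) hold, and $c,g\in C_b$. Let $\rho^{s,x}$ be the non-negative forward solution started from $\delta_x$ at time $s$, and let $(X,I)$ be started from $(x,0)$ at time $s$. Put
\begin{equation}\label{u}
u(s,x)=\rho^{s,x}_T(g)=\E^{s,x}[g(X_T)e^{I_T}].
\end{equation}
Let $\chi(x)=\exp(-\sqrt{1+|x|^2})$, and let $\T^*_{s,t}$ denote the formal adjoint of $\T_{s,t}$.

\begin{definition}[\bf Weak backward solution]\label{defweak}
Let $a\in C_b^2$ and $\beta\in C_b^{\kappa+1}$. A bounded measurable $u$ with $u_T=g$ is a weak solution of \eqref{bwd} if there is $\theta>1$ such that, for each $\varphi\in\chi C^\lambda_b$,
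\[
\langle u_s,\varphi\rangle=\langle u_t,\T^*_{s,t}\varphi\rangle+\int_s^t\langle u_r,L^*\varphi\rangle\,dr+O(|t-s|^\theta).
\]
\end{definition}

\begin{definition}[\bf Regular backward solution]
A continuous $u$ with $u_T=g$ and $\sup_t\|u_t\|_\lambda<\infty$ is a regular solution of \eqref{bwd} if, for some $\theta>1$,
\[
\Big\|u_s-\T_{s,t}u_t-\int_s^tLu_r\,dr\Big\|=O(|t-s|^\theta).
\]
\end{definition}

The weak solutions of \cite{DFS} satisfy Definition \ref{defweak}. To see this, expand the rough integral at the right endpoint and argue as in Remark \ref{compare}.

\begin{theorem}\label{thmbwd}
Let $u$ be given by \eqref{u}.
\begin{enumerate}[\rm(i)]
\item {\bf Stability.} The function $u$ is bounded and continuous. If $\W^k\to\W$ uniformly with bounded rough path norms, then $u^{\W^k}\to u^{\W}$ locally uniformly.
\item {\bf Weak solution.} If $a\in C^2_b$ and $\beta\in C_b^{\kappa+1}$, then $u$ is a weak solution. Every weak solution agrees with it, almost everywhere at each time.
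\item {\bf Regular solution.} If $\sigma,b,c,g\in C^\lambda_b$ and $\kappa>\lambda+1/\alpha-1$, then $u$ is the unique regular solution.
\end{enumerate}
\end{theorem}

Since $\lambda$ may be taken arbitrarily close to $1/\alpha$, Theorems \ref{thmfwd} and \ref{thmbwd} contain Theorem \ref{main}.

\begin{proof}
(i) Boundedness follows from \eqref{sde}. Let $(s_k,x_k)\to(s,x)$. Theorem \ref{thmfwd}(iii), applied to the shifted drivers $\W^k_{s_k+\cdot,\,s_k+\cdot}$ and to $\nu^k=\delta_{x_k}$, gives $u^{\W^k}(s_k,x_k)\to u^\W(s,x)$. This proves both assertions. The same argument allows the coefficients to vary as in Theorem \ref{thmfwd}(iii), and $g$ to converge boundedly and locally uniformly.

(ii) Define the reversed rough path by $\check\W^{i_k\cdots i_1}_{T-t,T-s}=\W^{i_1\cdots i_k}_{s,t}$. It is weakly geometric, and for smooth $W$ it is the lift of $-W_{T-\cdot}$. Definition \ref{defweak} says precisely that $\chi u_{T-t}\,dx$ solves the forward equation with driver $\check\W$ and operators $\chi^{-1}L^*\chi$ and $\chi^{-1}\Gamma_i^*\chi$. The first operator has diffusion matrix $a$, Lipschitz drift $\dv a-b+aD\log\chi$, and a bounded Borel zero order term. The second has vector field $-\beta_i\in C_b^{\kappa+1}$ and zero order term
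\[
\gamma_i-\dv\beta_i-\beta_i\cdot D\log\chi\in C_b^\kappa .
\]
So this forward equation satisfies (A) and (H1).

\textbf{Existence.} Approximate $\W$ as in (R3). Mollify $a,b,c,\beta,\gamma,g$ with non-negative kernels, and add $k^{-1}\mathrm{Id}$ to $a^k$. The classical Feynman--Kac solutions $u^k$ are smooth and uniformly bounded, and they converge locally uniformly to $u$ by the proof of (i). The measures $\chi u^k_{T-t}\,dx$ solve the corresponding reversed equations. They therefore satisfy Lemma \ref{conj}(c) with a common constant. For $\varphi\in\chi C_b^\lambda$, the functions $(L^k)^*\varphi$ and $(\T^k_{s,t})^*\varphi$ converge almost everywhere to $L^*\varphi$ and $\T^*_{s,t}\varphi$, and are dominated by a multiple of $\chi$. Passing to the limit shows that $u$ is a weak solution.

\textbf{Uniqueness.} Let $u^1$ be the solution \eqref{u} with terminal value $1$. By Jensen's inequality and \eqref{sde}, $u^1(s,x)\ge\exp\E^{s,x}[I_T]$ is bounded below by a positive constant. Let $u'$ be any weak solution. For large $K$, both $u+Ku^1$ and $u'+Ku^1$ are non-negative weak solutions, and they have the same terminal value. They coincide by Theorem \ref{thmfwd}(ii), applied to the reversed equation.

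(iii) Construct $\bF,\bH$ with the present exponent $\kappa$. By Theorem \ref{straight}(i), $\bH_t$ is bounded in $C_b^\lambda$ and $\bF_t-\id$ is bounded in $C_b^{\lambda+2}$. So the coefficients \eqref{coef} are continuous, and bounded in $C_b^\lambda$. The derivatives up to order $N$ of the associated stochastic flow have bounded moments, and the $N$-th is $(\lambda-N)$-H\"older in every $L^p$ \cite[\S4.6]{Kun}. Differentiating the classical Feynman--Kac formula, we obtain a solution $v$ of
\[
-\partial_tv=\tilde L_tv,\qquad v_T=U_T^{-1}g,\qquad \sup_t\|v_t\|_\lambda<\infty .
\]
Put $u'_t=U_tv_t$. By \eqref{op} and the definition of $\tilde L$,
\[
u'_s-\T_{s,t}u'_t-\int_s^tLu'_r\,dr=\int_s^t\big[(U_s-U_r)\tilde L_rv_r+G_r(v_r-v_t)\big]dr+O(|t-s|^\vartheta).
\]
The integrand is $O(|t-s|^\eps)$, because $\tilde L_rv_r$ is bounded in $C^\eps_b$ and $\|v_r-v_t\|_1=O(|t-r|^\eps)$ by interpolation. Thus $u'$ is a regular solution.

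Now let $u'$ be any regular solution and $\rho$ any, possibly signed, forward solution. For some $\theta>1$, the two expansions give
\[
\rho_t(u'_t)-\rho_s(u'_s)=\int_s^t\big[(\rho_r-\rho_s)(Lu'_t)+\rho_s(L(u'_t-u'_r))\big]dr+O(|t-s|^\theta).
\]
The first term in the integrand is $O(|t-s|^\eps)$ by \eqref{hold}. So is the second, by interpolation, since $\|u'_t-u'_r\|=O(|t-r|^\alpha)$. Hence $\rho_t(u'_t)$ is constant in $t$. Taking $\rho=\rho^{s,x}$ gives $u'=u$.
\end{proof}

The last step of the proof applies with any terminal time and any $g\in C_b^\lambda$, which gives the following.

\begin{corollary}[Duality]\label{dual}
Under the assumptions of Theorem \ref{thmbwd}{\rm(iii)}, $\rho_t(u_t)=\rho_0(u_0)$ for every signed solution $\rho$ of \eqref{fwd}. In particular, \eqref{fwd} has at most one signed solution.
\end{corollary}

\begin{remark}
Regular forward solutions follow by time reversal. Suppose that the coefficients of $\chi^{-1}L^*\chi$ and $\chi^{-1}\Gamma_i^*\chi$ satisfy the assumptions of Theorem \ref{thmbwd}(iii), and let $0\le p_0\in\chi C_b^\lambda$. That theorem, applied to $\check\W$, gives $p_t\ge0$, bounded in $\chi C^\lambda_b$, with
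\[
p_t=\T^*_{s,t}p_s+\int_s^tL^*p_r\,dr+\chi\,O(|t-s|^\vartheta).
\]
Integrating against test functions shows that $p_t$ is the density of the unique non-negative solution of \eqref{fwd} with $\nu=p_0\,dx$.
\end{remark}

\section{Appendix}

\subsection{Rough differential equations}
In this subsection $V_i\in C_b^\kappa(\R^m;\R^m)$ are arbitrary vector fields, with $\kappa>1/\alpha-1$. We write
\[
E^{(n)}_{s,t}=\sum_{0\le|w|\le n}\W^w_{s,t}V_w\id,\qquad E_{s,t}=E_{s,t}^{(N)} .
\]
Note that $V_w\id\in C_b^{\kappa+1-|w|}$ for $1\le|w|<\kappa+1$. The next lemma is standard \cite{Dav,FV}.

\begin{lemma}\label{euler}
Let $1\le n<r\le\min(n+1,\kappa+1)$ and $s\le u\le t$. Then
\begin{align*}
\Big\|f\circ E^{(n)}_{s,t}-\sum_{|w|\le n}\W^w_{s,t}V_wf\Big\|&\lesssim\|Df\|_{r-1}|t-s|^{r\alpha},\\
\big\|E^{(n)}_{u,t}\circ E^{(n)}_{s,u}-E^{(n)}_{s,t}\big\|&\lesssim|t-s|^{r\alpha}.
\end{align*}
At a given point, the first bound involves $f$ only within a bounded distance of that point.
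\end{lemma}

\begin{proof}
Let $\omega$ be a path as in (R2), and let $\Phi^\omega$ be the solution map of $dz=V_i(z)\,d\omega^i$. It is Lipschitz, since $\kappa>1$. Iterating the chain rule $n$ times shows that $f\circ\Phi^\omega-\sum_{|w|\le n}\W^w_{s,t}V_wf$ is a sum of $n$-fold integrals of increments of the functions $V_wf$ with $|w|=n$. These functions are $(r-n)$-H\"older, so the difference is $O(\|Df\|_{r-1}|t-s|^{r\alpha})$. Taking $f=\id$ gives $\|\Phi^\omega-E^{(n)}_{s,t}\|\lesssim|t-s|^{r\alpha}$, and the first bound follows. For the second, concatenate paths for $[s,u]$ and $[u,t]$. By Chen's relation, the result is a path as in (R2) for $[s,t]$.
\end{proof}

\begin{theorem}[Straightening]\label{straight}
Let $\mu=\kappa+1-1/\alpha>0$. There are continuous maps $F,H:[0,T]\times\R^m\to\R^m$ with the following properties, uniformly in time.
\begin{enumerate}[\rm(i)]
\item $\|DF_t-\mathrm{Id}\|\le1/2$. Moreover $\|F_t-\id\|_r\lesssim1$ for each $r<\kappa+1$, and $\|H_t\|_r\lesssim1$ for each $r<\mu$.
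\item $\|F_t\circ E_{s,t}-F_s-\int_s^tH_r\,dr\|\lesssim|t-s|^\vartheta$.
\item If $\kappa=1/\alpha$, then $H_t$ and $D^2F_t$ are log-Lipschitz.
\end{enumerate}
If the $V_i$ do not depend on some coordinate, then neither do $F_t-\id$ and $H_t$.
\end{theorem}

\begin{proof}
Let $n=\lceil\kappa\rceil\ge N$, $M=n+2>\kappa+1$ and $\bar E=E^{(n)}$. Put $\tau_j=2^{-j}\tau_0$ and $\ell_j=\tau_j^\alpha$, where $\tau_0\le1$ is chosen in Step 2. We write $O_j$ for any function $\psi$ of the space variable with
\[
\|\psi\|\lesssim\ell_j^{\kappa+1},\qquad \|D^M\psi\|\lesssim\ell_j^{\kappa+1-M}.
\]
By interpolation, $\|O_j\|_r\lesssim\ell_j^{\kappa+1-r}$ for $r\le M$.

\textbf{Step 1: Smoothed Euler steps.} Take $\eta\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,n$, and let $\eta_\ell=\ell^{-m}\eta(\cdot/\ell)$. For $0\le t-s\le2\tau_j$ set
\[
E^j_{s,t}=\id+\sum_{1\le|w|\le n}\W^w_{s,t}\,(V_w\id)*\eta_{\ell_j}.
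\]
Since $|\W^w_{s,t}|\lesssim\ell_j^{|w|}$, the usual mollifier estimates give
\begin{equation}\label{Ej}
\|E^j_{s,t}-\bar E_{s,t}\|\lesssim\ell_j^{\kappa+1},\qquad
\|E^j_{s,t}-\id\|_r\lesssim\ell_j+\ell_j^{\kappa+1-r}\quad(r\le M),
\end{equation}
with constants independent of $\tau_0$.

We need two estimates for compositions. First, if $\|Q-\id\|_{r\vee1}\le\delta\lesssim1$, then
\begin{equation}\label{comp1}
\|\psi\circ Q\|_r\le(1+C\delta)\|\psi\|_r .
\end{equation}
Indeed, $D^i(\psi\circ Q)$ equals $(D^i\psi)\circ Q$ plus terms containing a derivative of $Q-\id$. Second, if $\|DP\|,\|DQ\|\le K$, then for every $\delta>0$
\begin{equation}\label{comp2}
\|D^M(P\circ Q)\|\le(\|DQ\|^M+\delta)\|D^MP\|+C_{K,\delta}\|D^MQ\| .
\end{equation}
To see this, use Fa\`a di Bruno's formula. By interpolation, a term containing $D^kP$ with $k<M$ is at most $C_K\|D^MP\|^{p}\|D^MQ\|^{1-p}$, where $p=(k-1)/(M-1)<1$. Now apply Young's inequality.

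\textbf{Step 2: The iteration.} For time-dependent functions $\psi$ define
\[
(A_j\psi)_s=\frac1{\tau_j}\int_s^{s+\tau_j}\psi_u\circ E^j_{s,u}\,du .
\]
Starting from $F^0_s=\id$, put
\[
F^{j+1}=A_jF^j,\qquad H^{j+1}_s=\frac1{\tau_j}\big(F^j_{s+\tau_j}\circ E^j_{s,s+\tau_j}-F^j_s\big).
\]
These maps are continuous and smooth in space, and $F^j-\id$ and $H^j$ inherit any translation invariance of $V$. All bounds below are uniform in time.

Fix $\delta$ with $1+2\delta<2^{\alpha(M-\kappa-1)}$. By \eqref{Ej} we can choose $\tau_0$ so small that $\|DE^j\|^M\le1+\delta$ for all $j$ and $\prod_j(1+\sup_{s,t}\|DE^j_{s,t}-\mathrm{Id}\|)\le3/2$. Then $\|DF^j-\mathrm{Id}\|\le1/2$. By \eqref{comp2},
\[
\|D^MF^{j+1}\|\le(1+2\delta)\|D^MF^j\|+C\ell_j^{\kappa+1-M},
\]
and the choice of $\delta$ yields
\begin{equation}\label{DM}
\|D^MF^j\|\lesssim\ell_j^{\kappa+1-M}.
\end{equation}
For $r<\kappa+1$, \eqref{Ej} and \eqref{comp1} show that $A_j$ has norm at most $1+C\ell_j^\eps$ on bounded paths in $C_b^r$, and that $\|A_j\id-\id\|_r\lesssim\ell_j^\eps$. Since $\sum_j\ell_j^\eps<\infty$, we get $\|F^j-\id\|_r\lesssim1$.

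\textbf{Step 3: The basic identity.} We claim that for $j\ge1$ and $0\le t-s\le\tau_j$,
\begin{equation}\label{basic}
F^j_t\circ E^j_{s,t}-F^j_s=\int_s^tH^j_r\circ E^j_{s,r}\,dr+O_j .
\end{equation}
Write $\tau=\tau_{j-1}$ and $K_u=F^{j-1}_u\circ E^{j-1}_{s,u}$. For $s\le r\le t$ and $r\le u\le r+\tau$ we have
\[
F^{j-1}_u\circ E^{j-1}_{r,u}\circ E^j_{s,r}=K_u+O_j .
\]
Here the supremum norm of the error is controlled by Lemma \ref{euler} with exponent $\kappa+1$, by \eqref{Ej}, and by the Lipschitz bounds. The $M$-th derivative of each side is controlled separately by \eqref{Ej}, \eqref{comp2} and \eqref{DM}. It follows that
\[
F^j_t\circ E^j_{s,t}=\frac1\tau\int_t^{t+\tau}K_u\,du+O_j,\qquad
H^j_r\circ E^j_{s,r}=\frac1\tau(K_{r+\tau}-K_r+O_j).
\]
Since $F^j_s=\frac1\tau\int_s^{s+\tau}K_u\,du$, integrating the second identity over $r\in[s,t]$ proves \eqref{basic}.

Taking $t=s+\tau_j$ in \eqref{basic}, and averaging \eqref{basic} over $t$, we obtain
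\begin{align}
H^{j+1}&=A_jH^j+\tau_j^{-1}O_j,\label{Hrec}\\
F^{j+1}_s-F^j_s&=\frac1{\tau_j}\int_s^{s+\tau_j}\!\!\int_s^tH^j_r\circ E^j_{s,r}\,dr\,dt+O_j .\label{Frec}
\end{align}

\textbf{Step 4: Convergence.} We have $\|\tau_j^{-1}O_j\|_r\lesssim\ell_j^{\mu-r}$. So \eqref{Hrec} gives $\|H^j\|_r\lesssim1$ for each $r<\mu$. Then \eqref{Frec} gives $\|F^{j+1}-F^j\|\lesssim\tau_j$, and $F^j$ converges uniformly to some $F$.

Put $p=\frac12\min(\mu,1)$. By \eqref{Hrec} and the $C_b^p$ bound,
\begin{equation}\label{Havg}
H^{j+1}_s=\frac1{\tau_j}\int_s^{s+\tau_j}H^j_r\,dr+O(\ell_j^p)
\end{equation}
in supremum norm. Let $m_j=\sup_{|t-s|\le\tau_j}\|H^j_t-H^j_s\|$. For $0\le t-s\le\tau_{j+1}$, the averages in \eqref{Havg} at times $t$ and $s$ differ by $\tau_j^{-1}\int_s^t(H^j_{r+\tau_j}-H^j_r)\,dr$. Hence $m_{j+1}\le\frac12m_j+C\ell_j^p$. As $\alpha p<1$, this gives $m_j\lesssim\ell_j^p$. Now \eqref{Havg} yields $\|H^{j+1}-H^j\|\lesssim\ell_j^p$, so $H^j$ converges uniformly to some $H$. The bounds in (i) pass to the limit.

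\textbf{Step 5: Proof of (ii).} Let $\theta=1+\alpha p\le(\kappa+1)\alpha$ and
\[
\Delta^j_{s,t}=F^j_t\circ\bar E_{s,t}-F^j_s-\int_s^tH^j_r\,dr .
\]
By \eqref{basic} and \eqref{Ej}, $\|\Delta^j_{s,t}\|\lesssim\tau_j^\theta$ when $t-s\le\tau_j$. For any $s<u<t$,
\[
\Delta^j_{s,t}-\Delta^j_{u,t}\circ\bar E_{s,u}-\Delta^j_{s,u}
=F^j_t\circ\bar E_{s,t}-F^j_t\circ\bar E_{u,t}\circ\bar E_{s,u}+\int_u^t(H^j_r\circ\bar E_{s,u}-H^j_r)\,dr .
\]
By Lemma \ref{euler} and Step 4, the right side is $O(|t-s|^\theta)$, uniformly in $j$. Thus
\[
\|\Delta^j_{s,t}\|\le\|\Delta^j_{s,u}\|+\|\Delta^j_{u,t}\|+C|t-s|^\theta .
\]
For $\tau_j<t-s$, bisect $[s,t]$ until the pieces have length in $(\tau_j/2,\tau_j]$. This gives
\[
\|\Delta^j_{s,t}\|\lesssim|t-s|^\theta+|t-s|\,\tau_j^{\theta-1}.
\]
Let $j\to\infty$. Since $\|\bar E_{s,t}-E_{s,t}\|\lesssim|t-s|^{(N+1)\alpha}$ and $(N+1)\alpha>1$, we obtain (ii).

\textbf{Step 6: Proof of (iii).} Now $\mu=1$ and $\tau_j=\ell_j^\kappa$ with $\kappa\ge2$. From \eqref{Hrec} and \eqref{Ej},
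\begin{align*}
\|DH^{j+1}\|&\le(1+C\ell_j)\|DH^j\|+C,\\
\|D^2H^{j+1}\|&\le(1+C\ell_j)\|D^2H^j\|+C\|DH^j\|+C\ell_j^{-1}.
\end{align*}
Hence $\|DH^j\|\lesssim j$ and $\|D^2H^j\|\lesssim\ell_j^{-1}$.

For $k>j$, \eqref{Hrec} gives $H^k=A_{k-1}\cdots A_jH^j+O(\ell_j)$ in supremum norm, and the first term has Lipschitz constant $\lesssim j$. Therefore $|H_t(x)-H_t(y)|\lesssim j|x-y|+\ell_j$ for every $j\ge1$. Choosing $\ell_j$ comparable to $|x-y|$ shows that $H_t$ is log-Lipschitz.

By \eqref{Frec}, $\|D^2(F^{j+1}-F^j)\|\lesssim\ell_j^{\kappa-1}\le\ell_j$. Interpolation with \eqref{DM} gives $\|D^3(F^{j+1}-F^j)\|\lesssim\ell_j^{\kappa-2}\le1$. Thus $|D^2F_t(x)-D^2F_t(y)|\lesssim\sum_j\min(|x-y|,\ell_j)$, which is a log-Lipschitz bound.
\end{proof}

\subsection{Rough SDEs}
We return to the notation of Section 2.

\begin{lemma}\label{ito}
A continuous adapted process $Z=(X,I)$ with $I_0=0$ solves \eqref{rsde} if and only if $\bF_t(Z_t)$ solves \eqref{sde}.
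\end{lemma}

\begin{proof}
We begin with a local It\^o formula. Let $\Psi$ be $\bF$ or $\bF^{-1}$. Let $Q$ be an adapted process with $\|Q_t-Q_s\|_{L^2}\to0$ uniformly as $t-s\to0$. Suppose that
\[
Q_t-\xi_{s,t}\simeq\int_s^tm_r\,dr+\int_s^t\Sigma_r\,dB_r,
\]
where $\xi_{s,t}$ is $\mathcal F_s$-measurable and $m,\Sigma$ are bounded and progressive. We claim that
\begin{equation}\label{locito}
\Psi_t(Q_t)-\Psi_t(\xi_{s,t})\simeq\int_s^t\big(D\Psi_r(Q_r)m_r+\tfrac12D^2\Psi_r(Q_r):\Sigma_r\Sigma_r^T\big)dr+\int_s^tD\Psi_r(Q_r)\Sigma_r\,dB_r .
\end{equation}
Write $\xi=\xi_{s,t}$, $\Delta_r=\int_s^rm\,du+\int_s^r\Sigma\,dB$ and $Q_t=\xi+\Delta_t+J$. The difference $\Psi_t(Q_t)-\Psi_t(\xi+\Delta_t)$ is $O(|J|)$. It also equals $D\Psi_t(\xi)J+O(|J|(|J|+|\Delta_t|))$. So it is negligible. Apply It\^o's formula to $r\mapsto\Psi_t(\xi+\Delta_r)$, and replace $D^k\Psi_t(\xi+\Delta_r)$ by $D^k\Psi_r(Q_r)$ for $k=1,2$. These derivatives are bounded and uniformly continuous, so the differences tend to $0$ in $L^2$, uniformly. The replacement is therefore negligible, which proves \eqref{locito}.

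Under either hypothesis of the lemma, $Z$ and $\bF(Z)$ are uniformly continuous in $L^2$ in the above sense. So \eqref{key} gives
\begin{equation}\label{keyZ}
\bF_t(E_{s,t}(Z_s))\simeq\bF_s(Z_s)+\int_s^t\bH_r(Z_r)\,dr .
\end{equation}
Suppose that $Z$ solves \eqref{rsde}. Apply \eqref{locito} with $\Psi=\bF$, $Q=Z$ and $\xi=E_{s,t}(Z_s)$. Together with \eqref{keyZ}, it shows that the difference of the two sides of \eqref{sde}, in integrated form, has negligible increments. Such a process is constant. Indeed, along partitions of vanishing mesh, the sum of the conditional means of its increments tends to $0$ in $L^1$, and the remaining sum of martingale differences tends to $0$ in $L^2$.

Conversely, suppose that $Q_t=\bF_t(Z_t)$ solves \eqref{sde}. Take $\xi=\bF_t(E_{s,t}(Z_s))$. By \eqref{keyZ}, the hypothesis of \eqref{locito} holds, where $m,\Sigma$ are the coefficients of \eqref{sde} with $\bH$ omitted. Apply \eqref{locito} with $\Psi=\bF^{-1}$. Its left side is $Z_t-E_{s,t}(Z_s)$. By the chain rule for $\bF_r^{-1}\circ\bF_r=\id$, its right side is $\int_s^t(b,c)\,dr+\int_s^t(\sigma,0)\,dB$.
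\end{proof}

Finally, we add a zero order term to the classical superposition principle. We use the following form of that principle \cite[Thm.~2.5]{Tre}. A weakly continuous probability solution of a Fokker--Planck equation with bounded Borel coefficients and no zero order term is the flow of marginals of a solution of the corresponding martingale problem.

\begin{lemma}\label{pot}
Let $\tilde L=\tilde L^0+\tilde c$ have bounded Borel coefficients. Let $\tilde\rho$ be a non-negative family satisfying Lemma \ref{conj}{\rm(b)}. Then \eqref{FKtilde} holds for some solution of the martingale problem for $\tilde L^0$ with initial measure $\tilde\rho_0$.
\end{lemma}

\begin{proof}
Multiplying $\tilde\rho_t$ by a constant and by $e^{-Ct}$, we may assume that $\tilde\rho_0(1)=1$ and $k:=-\tilde c\ge0$. We add an exponential clock. On $\R^d\times\R$ consider the probability measures
\[
\tilde\rho_t\otimes e^{-z}1_{z>0}\,dz+\Big(\int_0^tk_r\tilde\rho_r\,dr\Big)\otimes\delta_0 .
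\]
An integration by parts in $z$ shows that they solve the Fokker--Planck equation for $1_{z>0}(\tilde L^0-k\partial_z)$. Let $(Y,\zeta)$ be a process given by the superposition principle. Put $K_t=\int_0^tk(r,Y_r)\,dr$ and $z_0=T\|k\|$. On the event $\{\zeta_0>z_0\}$ we have $\zeta_t=\zeta_0-K_t>0$ for all $t$.

Let $P_n$ be the law of $Y$ under the probability density $n^{-1}e^{\zeta_0}1_{\{z_0<\zeta_0\le z_0+n\}}$. This density is known at time $0$, and $\zeta_0$ is independent of $Y_0$. So $P_n$ solves the martingale problem for $\tilde L^0$ with initial law $\tilde\rho_0$. The marginal at time $t$ gives, for bounded Borel $\phi$,
\[
\tilde\rho_t(\phi)=\frac1n\,\E\big[\phi(Y_t)e^{\zeta_0-K_t}1_{\{z_0<\zeta_t\le z_0+n\}}\big].
\]
The events $\{z_0<\zeta_t\le z_0+n\}$ and $\{z_0<\zeta_0\le z_0+n\}$ differ only when $\zeta_0$ lies in one of two intervals of length $z_0$. Hence
\begin{equation}\label{approx}
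\big|\tilde\rho_t(\phi)-\E_{P_n}[\phi(Y_t)e^{-K_t}]\big|\le2z_0\|\phi\|/n .
\end{equation}
The $P_n$ are tight, since the coefficients are bounded. Let $P$ be a limit point. For $\phi\ge0$, \eqref{approx} gives
\[
\E_{P_n}\phi(Y_t)\le e^{z_0}\big(\tilde\rho_t(\phi)+2z_0\|\phi\|/n\big),
\]
so the marginals of $P$ are bounded by $e^{z_0}\tilde\rho_t$. Approximate the coefficients in $L^1(\tilde\rho_t\,dt)$ by uniformly bounded continuous functions. These two bounds control the errors under $P_n$, as $n\to\infty$, and under $P$. We may therefore pass to the limit in the martingale property and in \eqref{approx}, which proves the lemma.
\end{proof}

\end{document}
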